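\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\rst}{res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
\newcommand{\Hei}{\mathrm{He}_p}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\boX}{\mathbf{X}}
\newcommand{\boP}{\mathbf{P}}
\newcommand{\boS}{\mathbf{S}}
\newcommand{\boh}{\mathbf{h}}
\newcommand{\mf}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Permutation lattices and the Whitehead property]{Permutation lattices and the Whitehead property of cohomological Mackey functors}
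\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finite groups for which the direct summands of permutation lattices are characterized by the vanishing of first cohomology on all iterated flasque classes. They are the groups whose Sylow $p$-subgroups avoid one explicit section for $p$ odd and three for $p=2$, and for them a bounded number of iterations suffices (cf. Thm.~A). These are precisely the splitting groups for which the iterated Brauer obstruction decides retract rationality of tori (cf. Cor.~B). The same condition characterizes the Whitehead property for cohomological Mackey functors (cf. Thm.~C). For an arbitrary finite group, the functors which violate this property have polynomial growth (cf. Thm.~D).
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a finite group, and let $R$ be either $\Z$ or a discrete valuation domain of characteristic $0$ whose maximal ideal is generated by a prime number $p$. An $R[G]$-lattice $M$ is called \emph{invertible} if it is a direct summand of a permutation lattice, \emph{coflasque} if $H^1(H,M)=0$ for all subgroups $H$ of $G$, and \emph{flasque} if its dual $M^\ast$ is coflasque. For a $p$-group and a local ring $R$, the invertible lattices are just the permutation lattices.

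Invertible lattices are flasque and coflasque, and it is an old problem how far such conditions characterize them. S.~Endo and T.~Miyata proved that all coflasque $\Z[G]$-lattices are invertible exactly when the Sylow subgroups of $G$ are cyclic (cf. \cite[Thm.~1.5]{EM1}). For local $R$ and cyclic $p$-groups this criterion is the main result of B.~Torrecillas and Th.~Weigel (cf. \cite[Thm.~A]{TW}, and also \cite{BK}). Requiring $M$ to be flasque as well adds only the dihedral $2$-groups to the list of possible Sylow subgroups (cf. \cite[Thm.~2.1]{EM2}).

There is an infinite sequence of further necessary conditions of the same kind. Every lattice has a \emph{flasque resolution}
\begin{equation}\label{eq:flasque}
0\longrightarrow M\longrightarrow R[\Omega]\longrightarrow\rho(M)\longrightarrow 0,
\end{equation}
where $\Omega$ is a finite $G$-set and $\rho(M)$ is flasque. The lattice $\rho(M)$ is unique up to permutation summands, and so are its iterates (cf. \cite[\S1]{CTS}). If $M$ is invertible, then all $\rho^i(M)$, $i\geq0$, are invertible and hence coflasque. This paper determines the groups for which the converse holds.

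For $p$ odd let $\Hei$ be the non-abelian group of order $p^3$ and exponent $p$, and let
\[
\Gamma=\langle\, g,h,t\mid g^4=h^4=t^2=[g,h]=1,\ tgt=gh^2,\ tht=g^2h\,\rangle,
\]
a group of order $32$. We call a finite $p$-group \emph{admissible} if none of its sections, i.e., quotients of subgroups, is isomorphic to
\begin{equation}\label{eq:list}
\Hei\times C_p\quad(p\text{ odd}),\qquad\quad
C_4\times C_2\times C_2,\quad C_4\rtimes C_4,\quad\Gamma\quad(p=2).
\end{equation}
Our main result is the following (cf. \S\ref{ss:lattices}).

\begin{thmA}
For a finite group $G$ and a ring $R$ as above the following are equivalent.
\begin{itemize}
\item[(i)] The Sylow $p$-subgroups of $G$ are admissible for every prime $p\notin R^\times$.
\item[(ii)] There is an integer $m$ such that an $R[G]$-lattice $M$ is invertible if, and only if, $M,\rho(M),\dots,\rho^m(M)$ are coflasque.
\item[(iii)] An $R[G]$-lattice $M$ is invertible if $\rho^i(M)$ is coflasque for all $i\geq 0$.
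\end{itemize}
The integer $m$ can be chosen to depend only on the Sylow subgroups of $G$.
\end{thmA}

For $p$ odd all abelian $p$-groups are admissible, and so are all $p$-groups whose subgroups are $2$-generated. The admissible $2$-groups include the elementary abelian groups, the abelian groups of rank $2$, and the dihedral, semidihedral and quaternion groups. We do not determine the least possible value of $m$.

Theorem A has a geometric meaning. Let $S$ be a torus over a field $k$ of characteristic $0$, with smooth projective equivariant compactification $X$. One calls $S$ \emph{$\Br$-trivial} if $\Br(X_L)=\Br(L)$ for all field extensions $L/k$. Retract rational tori are $\Br$-trivial, but the converse fails already for the splitting group $C_2\times C_2\times C_2$ (cf. \cite[\S3]{Ku}). Let $\NS(S)$ be the N\'eron--Severi torus of $X$, whose character lattice is $\Pic(X_{\bar k})$.

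\begin{corB}
Let $K/k$ be a finite Galois extension of fields of characteristic $0$ with group $G$. If all Sylow subgroups of $G$ are admissible, there is an integer $m=m(G)$ such that a $k$-torus $S$ split by $K$ is retract rational if, and only if, $S,\NS(S),\dots,\NS^m(S)$ are $\Br$-trivial. Otherwise there is a $k$-torus $S$ split by $K$ which is not retract rational although $\NS^i(S)$ is $\Br$-trivial for all $i\geq0$.
\end{corB}

Torrecillas and Weigel deduced their criterion from a property of cohomological Mackey functors, i.e., of $R$-linear contravariant functors on the category $\mf_R(G)$ of transitive permutation lattices. A functor $\boX$ with values in $R$-lattices is \emph{$\circledast$-acyclic} if $\ext_G^i(\boX,\boP)=0$ for all $i>0$ and all finitely generated projective functors $\boP$. The category $\mf_R(G)$ has the \emph{Whitehead property} if all such $\boX$ are projective (cf. \cite[\S2.9]{TW}). They established this for cyclic $p$-groups (cf. \cite[Prop.~4.10, Thm.~6.5]{TW}). It follows whenever the global dimension is finite, but by work of J.~Arnold and of S.~Bouc, R.~Stancu and P.~Webb this happens over $\Z$ only for cyclic Sylow subgroups and dihedral Sylow $2$-subgroups (cf. \cite{Ar}, \cite{BSW}). The Whitehead property holds much more often (cf. \S\ref{ss:mackey}).

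\begin{thmC}
Let $R$ be a discrete valuation domain of characteristic $0$ with maximal ideal $pR$. For a finite group $G$ the following are equivalent.
\begin{itemize}
\item[(i)] The Sylow $p$-subgroups of $G$ are admissible.
\item[(ii)] There is an integer $m$ such that a lattice functor $\boX$ is projective if one has $\ext_G^i(\boX,\boP)=0$ for $1\leq i\leq m$ and all finitely generated projectives $\boP$.
\item[(iii)] $\mf_R(G)$ has the Whitehead property.
\item[(iv)] Every Gorenstein projective lattice functor is projective.
\end{itemize}
\end{thmC}

Bouc showed that over a field of characteristic $p$ all finitely generated cohomological Mackey functors have polynomial growth only if the Sylow $p$-subgroups are cyclic, or $p=2$ and they have sectional rank at most $2$ (cf. \cite[Thm.~1.1]{Bo}). For $\circledast$-acyclic functors no restriction on the group is needed.

\begin{thmD}
Let $R$ be as in Theorem C, let $G$ be any finite group, and let $\boX$ be a $\circledast$-acyclic lattice functor. For every functor $\boS$ of finite length, the length of $\ext^n_G(\boX,\boS)$ is bounded by a polynomial in $n$.
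\end{thmD}

The proofs concern minimal complexes $T$ of permutation lattices over a $p$-group such that $T$ and $T^\ast$ are exact on all invariants in a long range of degrees. In \S\ref{s:growth} we show that the terms of $T$ grow at most polynomially. If $T$ splits on all proper subgroups, its invariants under the Frattini subgroup decay exponentially. In \S\ref{s:generic} we show that for a minimal counterexample among the admissible groups these invariants, and those of $T^\ast$, control the size of $T$. The estimates are compatible only if $T$ vanishes in the middle of the range. In \S\ref{s:periodic} we construct periodic complexes for the groups \eqref{eq:list}.

The complex used in Lemma~\ref{lem:step} corresponds to the induced simple functors studied by Bouc in \cite{Bo}. Deriving recursions for Betti numbers from exactness is familiar from commutative algebra (cf. \cite{CV}), and \S\ref{s:periodic} uses D.~Eisenbud's matrix factorizations (cf. \cite{Ei}). Criteria of a different, inductive kind for permutation lattices are due to A.~Weiss \cite{We}, J.~MacQuarrie and P.~Zalesskii \cite{MZ}, and M.~Estanislau \cite{Es}; they are not used here.

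\section{Complexes of permutation lattices}
In \S\S2--5, $G$ is a finite $p$-group with Frattini subgroup $\Phi$, and $R$ is a discrete valuation domain of characteristic $0$ with residue field $\F=R/pR$. We write $Z_G$ for the group of central elements of order dividing $p$, and $\nu_K=\sum_{g\in K}g$ for a subgroup $K$.

Up to the end of \S\ref{s:generic}, $T$ denotes a bounded complex of permutation $R[G]$-lattices with differential $d\colon T_n\to T_{n+1}$. Its dual has terms $(T^\ast)_n=(T_{-n})^\ast$. For $K$ normal one has $R[G/L]^K\simeq R[G/KL]$, so $T^K$ is such a complex for $G/K$. The letters $C$ and $c$ denote positive integers which depend only on $G$ and may change from line to line. ``Near $n$'' means ``on $[n-c,n+c]$ for a sufficiently large $c$''.

\subsection{Betti numbers}
The ring $\End_G(R[G/K])$ is local, as $\F[G/K]$ has a simple socle. Hence $T$ is the direct sum of a contractible complex and a \emph{minimal} one, in which no component of $d$ between indecomposable summands is an isomorphism. Let $\sigma_K\in R[G/K]$ be the sum of all cosets.

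\begin{fact}\label{fact:sigma}
If $T$ is minimal, a component $R[G/K]\to R[G/L]$ of $d$ maps $\sigma_K$ into $pR\sigma_L$ unless $L$ is conjugate to a proper subgroup of $K$.
\end{fact}

Indeed, the map attached to a double coset $KgL$ sends $\sigma_K$ to $|{}^gL:K\cap{}^gL|\,\sigma_L$, and a non-invertible endomorphism of $R[G/K]$ multiplies $\sigma_K$ by a non-unit.

The Brauer quotient $M\mapsto M(K)$ is an additive functor with $R[\Omega](K)=\F[\Omega^K]$, compatible with tensor products and duals of permutation lattices (cf. \cite{Br}). Put $S_K(M)=\nu_{N_G(K)/K}M(K)$. As normalizers grow in $p$-groups, $S_K(R[G/L])$ is one-dimensional if $L$ is conjugate to $K$, and zero otherwise. We define
\[
\beta^K_n=\dim_\F H^n(S_K(T)),\qquad B_n(T)=\sum_K\beta_n^K,\qquad r_n=r_n(T)=\sum_{H\neq G}B_n(\rst^G_HT),
\]
where $K$ runs through the conjugacy classes of subgroups. If $T$ is minimal, then $V_K=S_K(T)$ has zero differential, and $\beta_n^K=\dim V_K^n$ is the multiplicity of $R[G/K]$ in $T_n$. Since $S_K$ factors through restriction to $N_G(K)$, one has the following.

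\begin{fact}\label{fact:betti}
\textup{(a)} If $B_n(T)=0$, then $T$ is the direct sum of a contractible complex and a complex which vanishes in degree $n$.

\textup{(b)} $B_n(T^\ast)=B_{-n}(T)$ and $B_n(\rst^G_HT)\leq|G|B_n(T)$. For $K$ normal one has $B_n(T^K)\leq B_n(T)$ and $r_n(T^K)\leq r_n(T)$.

\textup{(c)} The sum of the $\beta_n^K$ over the classes of non-normal subgroups is at most $r_n$.
\end{fact}

\subsection{Acyclic and generic complexes}
Let $I$ be an interval. We call $T$ \emph{acyclic on $I$} if $H^n(T^H)=0$ for all $n\in I$ and all subgroups $H$, and \emph{totally acyclic on $I$} if in addition $T^\ast$ is acyclic on $-I$. These two notions will also be used for arbitrary finite groups. We call $T$ \emph{generic on $I$} if $r_n=0$ for $n\in I$. If $T$ is acyclic or generic on $I$, so is $T^K$ for $K$ normal.

\subsection{Leading coefficients}
In this subsection $T$ is minimal, and only normal stabilizers occur in the degrees considered. Identify $R[G/K]$ with $R[G]\nu_K$. Every homomorphism $R[G/K]\to R[G/L]$ has the form $\nu_K\mapsto x\nu_{KL}$ with $x\in R[G]$. Thus $d$ is given by matrices $x_{LK}$ over $R[G]$. Their augmentations modulo $p$ are linear maps
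\[
\delta_{LK}\colon V_K^n\longrightarrow V_L^{n+1},\qquad\text{with }\delta_{KK}=0.
\]
We write $K\lessdot L$ if $K$ has index $p$ in $L$. All sums are over normal subgroups.

\begin{lem}\label{lem:rel}
\textup{(a)} If $K<L$ has index $p^2$, then $\sum_{K\lessdot M\lessdot L}\delta_{LM}\delta_{MK}=0$.

\textup{(b)} If $\lambda\colon G/K\to\{\pm1\}$ is a homomorphism, possibly trivial, then
\[
\sum_{M\lessdot K}\delta_{KM}\delta_{MK}+\sum_{K\lessdot M,\ \lambda(M)=1}\delta_{KM}\delta_{MK}=0.
\]

\textup{(c)} If $K\neq L$ both have index $p$ in $Y=KL$, then $\delta_{L,K\cap L}\delta_{K\cap L,K}+\delta_{LY}\delta_{YK}=0$.
\end{lem}

\begin{proof}
The composite of $\nu_K\mapsto x\nu_{KM}$ and $\nu_M\mapsto y\nu_{ML}$ sends $\nu_K$ to
\[
\frac{|KM|\,|ML|}{|M|\,|KLM|}\,xy\,\nu_{KLM}.
\]
Apply a homomorphism $\lambda\colon G/KL\to\{\pm1\}$ to the $(L,K)$-component of $d^2=0$, and divide by $|KL|$. This gives
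\[
\sum_{\lambda(M)=1}c_M\,\lambda(x_{LM})\lambda(x_{MK})=0,\qquad c_M=\frac{|K:K\cap M|\,|M:M\cap L|}{|K:K\cap L|},
\]
where $\lambda(x_{LM})$ reduces to $\delta_{LM}$ modulo $p$. For (a) and (c) take $\lambda$ trivial and reduce modulo $p$. The power $c_M$ of $p$ equals $1$ exactly for $K\leq M\leq L$ in case (a), and for $M\in\{K\cap L,K,L,Y\}$ in case (c). For (b) take $L=K$. The terms listed have $c_M=p$, and all others, including $M=K$, are divisible by $p^2$.
\end{proof}

For a subgroup $Y\geq\Phi$ let $A_Y^{\downarrow}$ and $A_Y^{\uparrow}$ be the graded space $\bigoplus_{K\Phi=Y}V_K$ equipped with the map $\sum_{L<K}\delta_{LK}$ and $\sum_{L>K}\delta_{LK}$, respectively.

\begin{lem}\label{lem:layer}
One has $A_Y^\downarrow\simeq S_{Y/\Phi}(T^\Phi)$, and $A_Y^\uparrow$ is the dual of $S_{Y/\Phi}((T^\ast)^\Phi)$.
\end{lem}

\begin{proof}
If $K\Phi=L\Phi=Y$, the map $\nu_K\mapsto x\nu_{KL}$ sends the generator $\nu_Y$ of the $\Phi$-invariants to $|KL:K|\,x\nu_Y$. The index is prime to $p$ only for $L\leq K$. The transposed map is $\nu_L\mapsto x'\nu_{KL}$, where $x'$ has the same augmentation as $x$.
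\end{proof}

\section{The growth of acyclic complexes}\label{s:growth}

\subsection{Free summands of invariants}
Let $T$ be minimal. For $K$ normal put $e_n^K=\dim H^n(S_1(T^K))$, so that $e^1_n=\beta_n^1$. The complex $S_1(T^K)$ is the sum of the $V_L$ over the classes of subgroups $L\leq K$, and it is spanned by the vectors $\sigma_L$. By Fact~\ref{fact:sigma} no component of its differential ends in $V_K$. Hence $\beta_n^K\leq e_n^K+\sum_{L<K}\beta^L_{n+1}$. Induction on $|K|$ and Fact~\ref{fact:betti}(c) give
\begin{equation}\label{eq:Be}
B_n(T)\leq C\sum_{i=0}^{c}\Big(r_{n+i}+\sum_{K\trianglelefteq G}e^K_{n+i}\Big).
\end{equation}
If $X$ is normal of order $p$, the differential of $S_1(T^X)$ has a single component $a_X\colon V_X\to V_1$. Therefore
\begin{equation}\label{eq:eX}
e_n^X=\dim\ker(a_X|_{V_X^n})+\dim\big(V_1^n/a_XV_X^{n-1}\big).
\end{equation}

\begin{lem}\label{lem:step}
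Let $|G|\geq p^2$. Put $\mu=\frac12$ if $G$ is elementary abelian of order greater than $4$, and $\mu=1$ otherwise. Then
\[
e^1_{n+1}\leq\mu\, e^1_{n-1}+\sum_{X\trianglelefteq G,\ |X|=p}e_{n+1}^X+2(r_{n-1}+r_n+r_{n+1}).
\]
\end{lem}

\begin{proof}
Write $\beta_n=\beta_n^1$, and let $H$ be a maximal subgroup. The complex
\begin{equation}\label{eq:SH}
S_1(\rst^G_HT)=\nu_H(T/pT)=(\F[G/H]\otimes V_1)\oplus U
\end{equation}
of $\F[G/H]$-modules has cohomology of dimension at most $r_n$ in degree $n$. Here $U$ is the sum of the $V_X$ over the classes of subgroups $X\not\leq H$ of order $p$, and $G$ acts trivially on $U$. By Fact~\ref{fact:sigma} the differential kills the socle $\sigma_1\otimes V_1$ of the first summand and maps $U$ into this socle. Its component $\F[G/H]\otimes V_1^{n-1}\to U^n$ factors through $V_1^{n-1}$, and thus has rank $b\leq\beta_{n-1}$. Counting the cocycles in $U^n$ gives
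\begin{equation}\label{eq:count}
\dim U^n-\beta_{n+1}\leq b+r_n.
\end{equation}

Suppose that $Z_G\not\leq H$. Then there are $q=|Z_G\cap H|\geq p$ normal subgroups $X\not\leq H$ of order $p$, and $\dim V_X^n\geq\beta_{n+1}-e^X_{n+1}$ for each of them by \eqref{eq:eX}. Hence
\[
(q-1)\beta_{n+1}\leq\beta_{n-1}+\textstyle\sum_Xe^X_{n+1}+r_n.
\]
This suffices, since $q=|G|/p\geq3$ in the case $\mu=\frac12$.

If $Z_G\leq H$, then $\mu=1$, and $\dim U^j\leq r_j$ for all $j$ by Fact~\ref{fact:betti}(c). The module of coboundaries in degree $j+1$ is generated by $\beta_j+r_j$ elements. As $G/H$ is cyclic, its socle has dimension at most $\beta_j+r_j$. Since $\sigma_1\otimes V_1^{j+1}$ consists of invariant cocycles, $\beta_{j+1}\leq\beta_j+r_j+r_{j+1}$. Apply this for $j=n-1$ and $j=n$.
\end{proof}

\begin{lem}\label{lem:base}
Let $|G|\leq p$ or $G=C_2\times C_2$. If $T$ is acyclic near $n$, then $B_n(T)=0$.
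\end{lem}

\begin{proof}
We may assume that $T$ is minimal. Over a discrete valuation domain the cocycles in a complex of free modules form a direct summand. Thus a minimal such complex which is exact in degrees $j$ and $j+1$ vanishes in degree $j$. This settles the case $G=1$. For $|G|=p$ apply it first to $T/T^G$, which is free over the discrete valuation domain $R[G]/(\nu_G)$, and then to $T^G$.

Let $G=C_2\times C_2$. By the previous cases, $r_j$ and $e_j^K$ for $K\neq1$ vanish near $n$. So $a_X=\delta_{1X}$ is bijective for $|X|=2$. Lemma~\ref{lem:rel}(b) with $K=1$ and $\ker\lambda=X$ gives $\delta_{1X}\delta_{X1}=0$, whence $\delta_{X1}=0$. Thus $b=0$ in \eqref{eq:count}, which now reads $2\beta^1_{j+1}-\beta^1_{j+1}\leq0$. The assertion follows from \eqref{eq:Be}.
\end{proof}

\subsection{Polynomial growth and exponential decay}

\begin{prop}\label{prop:growth}
There are constants $C$, $c$ with the following property. Let $j\geq0$, let $T$ be acyclic on $[-c,j+c]$, and put $D=\max\{B_0(T),B_1(T)\}$.
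\begin{itemize}
\item[(a)] One has $B_j(T)\leq C(j+1)^cD$.
\item[(b)] If $T$ is also generic on $[-c,j+c]$, then $B_j(T^\Phi)\leq C(j+1)^c\,2^{-j/2}D$.
\end{itemize}
\end{prop}

\begin{proof}
Let $K$ be normal. If $G/K$ is one of the groups in Lemma~\ref{lem:base}, then $e_n^K=0$ in the range needed. Otherwise Lemma~\ref{lem:step}, applied to the minimal part of $T^K$, gives
\begin{equation}\label{eq:rec}
e^K_{n+1}\leq\mu_K\,e^K_{n-1}+\sum_{K\lessdot L\trianglelefteq G}e^L_{n+1}+2(r_{n-1}+r_n+r_{n+1}),
\end{equation}
where $\mu_K\leq1$, and $\mu_K=\frac12$ for $K\geq\Phi$. Moreover, $e_0^K,e_1^K\leq D$.

(a) By induction on $|G|$ one has $r_n\leq C(n+1)^cD$ for $n\geq0$ in the range needed. Descending induction on $K$ in \eqref{eq:rec} gives a bound of the same form for $e_n^K$. Now apply \eqref{eq:Be}.

(b) Here $r_n=0$. Descending induction on $K\geq\Phi$ gives $e_n^K\leq C(n+1)^c2^{-n/2}D$. Apply \eqref{eq:Be} to the minimal part of $T^\Phi$.
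\end{proof}

\section{Generic complexes}\label{s:generic}

\subsection{Stabilizers}
Put $\Psi(G)=[[G,G],G]\,G^p$ for $p$ odd, and $\Psi(G)=[\Phi,G]\,\Phi^2$ for $p=2$. We use Chouinard's theorem: a module over the modular group algebra of a finite group is projective if its restrictions to all elementary abelian $p$-subgroups are projective (cf. \cite{Ch}).

\begin{prop}\label{prop:stab}
If $T$ is generic near $n$ and $\beta_n^K\neq0$, then $K$ is normal and contains $\Psi(G)$.
\end{prop}

\begin{proof}
We may assume that $T$ is minimal. By Fact~\ref{fact:betti}(c) all stabilizers near $n$ are normal. Put $\bar G=G/K$, $Z=Z_{\bar G}$ and $E=\bar G/Z$; we may assume that $E\neq1$. Let $X$ run through the subgroups of order $p$ of $Z$. For an ideal $J$ of $\F[Z]$ containing all $\nu_X$ put
\[
W(J)=T(K)\Big/\Big(J\,T(K)+\sum_XT(K)^X\Big).
\]
Every non-trivial normal subgroup of $\bar G$ contains some $X$. So near $n$ one has $W(J)=(\F[\bar G]/J\F[\bar G])\otimes V_K$, and the differential has entries in the radical. The construction is additive and commutes with restriction to subgroups $\bar H\geq Z$ of $\bar G$. Hence:
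\begin{itemize}
\item[($\ast$)] for $Z\leq\bar H\neq\bar G$, the restriction of $W(J)$ to $\bar H$ is the sum of a contractible complex and a complex vanishing near $n$.
\end{itemize}

Let $J_0$ be the augmentation ideal. Then $W(J_0)$ is exact and free over $\F[E]$ near $n$. As $V_K^n\neq0$, the module $M$ of cocycles is non-zero in one of the degrees $n$, $n+1$. It lies in the radical of a free module, so it is not projective. By ($\ast$) it is projective over all proper subgroups of $E$. Thus $E$ is elementary abelian by Chouinard's theorem. For $p=2$ this means $\Psi(\bar G)=1$.

Let $p$ be odd. Then $\bar G$ has class at most $2$, and we have to show that it has exponent $p$. Otherwise choose a homomorphism $\chi\colon Z\to\F_p$ which is non-zero on some $p$-th power. Let $\alpha\in H^2(E,\F_p)$ be the image under $\chi$ of the class of the extension $\bar G$. It is non-zero on a cyclic subgroup. Hence $\alpha=\alpha_1+\alpha_2$, where $\alpha_1$ is the Bockstein of some $0\neq\lambda\in H^1(E,\F_p)$ and $\alpha_2\in\bigwedge^2H^1(E,\F_p)$ is nilpotent.

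Let $J$ be the kernel of $\F[Z]\to\F[\eps]/(\eps^2)$, $z\mapsto1+\chi(z)\eps$. It contains all $\nu_X$, since $p$ is odd. By ($\ast$) for $\bar H=Z$, the module $M'$ of cocycles of $W(J)$ in the degree of $M$ is free over $\F[\eps]/(\eps^2)$, and $M'/\eps M'=M$. Choose a basis of $M'$, and write the action of a lift of $e\in E$ as $(1+\eps\theta(e))e$ with $\theta(e)\in\End_\F(M)$. The coboundary of $\theta$ represents $\alpha\cdot\mathrm{id}_M$, so this class is zero in the Tate cohomology ring $\hat H^\bullet(E,\End_\F(M))$.

On the other hand, $\alpha_1\cdot\mathrm{id}_M$ is represented, up to a scalar, by the tensor product of $M$ with
\[
0\longrightarrow\F\longrightarrow\F[E/\ker\lambda]\longrightarrow\F[E/\ker\lambda]\longrightarrow\F\longrightarrow0.
\]
The middle terms of this product are projective, so $\alpha_1\cdot\mathrm{id}_M$ is invertible. It equals the nilpotent element $-\alpha_2\cdot\mathrm{id}_M$. Thus the ring is zero and $M$ is projective, a contradiction.
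\end{proof}

\subsection{Admissible groups with trivial $\Psi$}
A central extension of an elementary abelian $2$-group $E$ by an elementary abelian $2$-group is determined by its squaring map, which is quadratic. If $p=2$ and $\Psi(G)=1$, we write $Q\colon E=G/\Phi\to\Phi$ for this map. For $X\lessdot\Phi$ let $q_X\colon E\to\Phi/X=\F_2$ be the induced quadratic form.

\begin{lem}\label{lem:groups}
Let $G$ be admissible and not elementary abelian, with $\Psi(G)=1$. Then one of the following holds.
\begin{itemize}
\item[(a)] $|\Phi|=p$, and either $Z_G=\Phi$, or $p=2$ and $|Z_G|=4$.
\item[(b)] $\Phi=Z_G\simeq C_2\times C_2$, and each $q_X$ is a product of two non-zero linear forms.
\end{itemize}
\end{lem}

\begin{proof}
Let $p$ be odd. Two non-commuting elements generate a copy of $\Hei$. If it is a proper subgroup, it lies in a subgroup of order $p^4$, class $2$ and exponent $p$, and such a group is $\Hei\times C_p$. So $G=\Hei$.

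Let $p=2$. Then $\Phi\leq Z_G$. An element of order $4$ and $Z_G$ generate a group $C_4\times C_2^{\,i}$ of order $2|Z_G|$, so $|Z_G|\leq4$. It remains to treat the case $|\Phi|=4$. Write $\Phi=\{0,a,b,c\}$ additively. If $Q$ takes the values $(a,a,0)$ or $(a,a,b)$ on the non-zero vectors of a plane of $E$, the preimage of this plane is $C_4\times C_2\times C_2$ or $C_4\rtimes C_4$, respectively. Hence $E_a=Q^{-1}(a)\cup\{0\}$ is a subspace, and so are $E_b$ and $E_c$.

Suppose that $E_a$ contains a plane $W$. As squares generate $\Phi$, there is $v$ with $Q(v)\in\{b,c\}$. On $v+W$ the value $a$ does not occur, and $b$ and $c$ occur at most once each. The values of a quadratic map on the three-dimensional space $W+\langle v\rangle$ add up to $0$. So the values on $v+W$ are $b,c,0,0$. This determines $Q$ on $W+\langle v\rangle$ up to a change of basis, and it is the squaring map of $\Gamma$, a contradiction.

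Thus each of $a,b,c$ is taken at most once, and $q_X$ is non-zero on exactly one or two vectors. These form an affine subspace not containing $0$. Its codimension is the degree of its indicator function, hence at most $2$. So it has the form $\{\lambda=\lambda'=1\}$, and $q_X=\lambda\lambda'$.
\end{proof}

\subsection{Invariants of the Frattini subgroup}

\begin{prop}\label{prop:control}
Let $G$ be admissible with $\Psi(G)=1$, and let $T$ be generic near $n$. Then $B_n(T)\leq C\eta$, where
\[
\eta=\max_{|i|\leq c}\big(B_{n+i}(T^\Phi)+B_{-n-i}((T^\ast)^\Phi)\big).
\]
\end{prop}

\begin{proof}
We may assume that $\Phi\neq1$ and that $T$ is minimal, so that all stabilizers near $n$ are normal. Call a graded space \emph{small} if it has dimension at most $C\eta$ in the degrees considered. The argument has a bounded number of steps, and each shrinks the range of degrees by a bounded amount. By Lemma~\ref{lem:layer} the complexes $A_Y^\downarrow$ and $A_Y^\uparrow$ have cohomology of dimension at most $\eta$.

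\smallskip\noindent
\emph{Step 1: $V_K$ is small if $|K\Phi:K|\geq p^2$.}
Here we are in case (b) of Lemma~\ref{lem:groups}, and $K\cap\Phi=1$. This forces $K\leq Z_G$, so $K=1$. Let $X_1,X_2,X_3$ be the subgroups of order $2$ of $\Phi$, and put
\[
b_i=\delta_{X_i1},\quad a_i=\delta_{1X_i},\quad b_i'=\delta_{\Phi X_i},\quad a_i'=\delta_{X_i\Phi},\quad s_i=a_ib_i.
\]
Lemma~\ref{lem:rel} gives
\begin{equation}\label{eq:three}
\textstyle\sum_ib_i'b_i=0,\qquad\sum_is_i=0,\qquad a_j'b_i'=b_ja_i\quad(i\neq j).
\end{equation}

We claim that $s_i$ is bijective. Write $x_{11}=\sum_gx_gg$. For a non-zero homomorphism $\lambda\colon G\to\F_2$ let $\theta_\lambda=\sum_g\lambda(g)x_g\colon V_1\to V_1$. For $H=\ker\lambda$ the complex \eqref{eq:SH} is exact and has $U=0$. Its differential is $(t-1)\otimes\theta_\lambda$, where $t$ generates $G/H$. Hence $\theta_\lambda$ is bijective.

Since $q_{X_i}=\lambda\lambda'$, there is a representation $\tau$ of $G$ by upper unitriangular $3\times3$ matrices over $\F_2$ with superdiagonal entries $\lambda,\lambda'$ and $\Phi\cap\ker\tau=X_i$. It sends $\nu_{X_j}$, $j\neq i$, to the matrix unit in the upper right corner, and it kills $\nu_M$ for all other normal subgroups $M\neq1$. Apply $\tau$ to the $(1,1)$-component of $d^2=0$. The corner entry shows that $\sum_{j\neq i}s_j=s_i$ is the composite of $\theta_\lambda$ and $\theta_{\lambda'}$. This proves the claim. In particular, $b_i$ is injective and $a_i$ is surjective.

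By \eqref{eq:three} one has $a_j'b_i'b_i=b_js_i$ for $i\neq j$. The first two relations in \eqref{eq:three} then give the same equation for $i=j$. Let $U'=\bigoplus_iV_{X_i}$, and let $b\colon V_1\to U'$, $b'\colon U'\to V_\Phi$ and $a'\colon V_\Phi\to U'$ be the maps with the above components. For $v\in V_1$ put
\[
w(v)=(b_1s_1^{-1}v,\ b_2s_2^{-1}v,\ 0)\in U'.
\]
Then $a'b'w(v)=bv+bv=0$. As $U'\to V_1$ is surjective, every element of $\ker a'$ is the $V_\Phi$-component of a cocycle of $A_\Phi^\downarrow$, whereas coboundaries have no such component. So $\dim\ker a'\leq\eta$. Thus $w(v)$ is a cocycle of $A^\uparrow_\Phi$ for all $v$ in a subspace of codimension at most $\eta$. If $w(v)$ is a coboundary, then $w(v)=bv'$ for some $v'$. The third component gives $v'=0$, and then $v=0$. Hence $\dim V_1\leq2\eta$ in each degree.

\smallskip\noindent
\emph{Step 2: all $V_K$ are small.}
We proceed by induction on the order of $Y=K\Phi$. Let $U_Y$ be the sum of the $V_K$ with $K\Phi=Y$ and $K\lessdot Y$. By Step~1 and induction, $V_M$ is small whenever $M\leq Y$ has index at least $p^2$. Discarding these summands from $A_Y^\uparrow$ and $A_Y^\downarrow$ shows that both maps
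\begin{equation}\label{eq:two}
U_Y\longrightarrow V_Y\longrightarrow U_Y
\end{equation}
have small kernel and cokernel. It therefore suffices to show that their composite has a small image. For the components $\delta_{LY}\delta_{YK}$ with $K\neq L$ this follows from Lemma~\ref{lem:rel}(c).

For $K=L$ note that $G/K$ has Frattini subgroup $Y/K$ of order $p$, so it is as in Lemma~\ref{lem:groups}(a). If $Z_{G/K}=Y/K$, let $\lambda$ be trivial. Otherwise choose $\lambda\colon G/K\to\{\pm1\}$ non-trivial on $Z_{G/K}$. In both cases $Y$ is the only normal subgroup $M$ with $K\lessdot M$ and $\lambda(M)=1$. By Lemma~\ref{lem:rel}(b), $\delta_{KY}\delta_{YK}$ factors through the small space $\bigoplus_{M\lessdot K}V_M$.
\end{proof}

\subsection{The splitting theorem}

\begin{thm}\label{thm:split}
For every admissible $p$-group $G$ there is an integer $\ell=\ell(G)$ such that $B_n(T)=0$ whenever $T$ is totally acyclic on $[n-\ell,n+\ell]$.
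\end{thm}

\begin{proof}
We use induction on $|G|$, starting with Lemma~\ref{lem:base}. We may assume that $n=0$ and that $T$ is minimal. By induction, $T$ is generic on any prescribed interval once $\ell$ is large enough. If $\Psi(G)\neq1$, Proposition~\ref{prop:stab} shows that $\Psi(G)$ acts trivially on the terms in such an interval. The induction hypothesis for $G/\Psi(G)$ then applies to a truncation of $T$.

Let $\Psi(G)=1$, and put $D=\max_{|i|\leq1}B_i(T)$. Fix $j\geq0$, and let $\ell$ be large in terms of $G$ and $j$. Proposition~\ref{prop:growth}(a), applied to $T$ and $T^\ast$, gives $B_i(T)\leq C(|i|+1)^cD$ in all degrees needed below. Let $i$ lie in a range which is bounded in terms of $G$. Proposition~\ref{prop:growth}(b), applied to a shift of $T$, gives
\[
B_i(T^\Phi)\leq C(j+1)^c2^{-j/2}\max\{B_{i-j}(T),B_{i-j+1}(T)\}\leq C(j+1)^{2c}2^{-j/2}D.
\]
The same estimate holds for $T^\ast$. Proposition~\ref{prop:control} now yields
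\[
D\leq C(j+1)^{2c}2^{-j/2}D
\]
with $C$ and $c$ independent of $j$ and $T$. Choosing $j$ such that the factor is less than $1$, one obtains $D=0$.
\end{proof}

\section{Periodic complexes}\label{s:periodic}
A \emph{factorization} of $a\in R$ is a $\Z/2$-graded $R[G]$-lattice with an odd endomorphism $d$ satisfying $d^2=a$. It is \emph{contractible} if $dh+hd=1$ for some odd endomorphism $h$. Factorizations of $0$ are $2$-periodic complexes. If $T'$ and $T''$ are factorizations of $p$, then $\Hom_R(T'',T')$ is a periodic complex.

In this section $N=\langle z\rangle$ is a central subgroup of order $p$, $\nu=\nu_N$, and $M_N$ denotes the $N$-coinvariants of a module $M$.

\subsection{Lifting factorizations}

\begin{lem}\label{lem:crit}
Let $T$ be a periodic complex of permutation lattices. Suppose that $T^N$ and $T_N$ are contractible, and that $T/T^N$ is contractible over every subgroup $H$ with $H\cap N=1$. Then $T$ is totally acyclic.
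\end{lem}

\begin{proof}
For $H\geq N$ the complex $T^H=(T^N)^H$ is exact. Let $H\cap N=1$. As $T^N$ consists of permutation lattices, $H^1(H,T^N)=0$. So $T^H$ is an extension of the exact complexes $(T/T^N)^H$ and $(T^N)^H$. The dual $T^\ast$ satisfies the same hypotheses, because duality interchanges invariants and coinvariants and $T^\ast/(T^\ast)^N\simeq((z-1)T)^\ast\simeq(T/T^N)^\ast$.
\end{proof}

Let $F$ be a $\Z/2$-graded permutation lattice on whose basis $N$ acts freely. Let $d$ be an odd endomorphism of $F$ which makes $F/\nu F$ a factorization of $p$. Let $\pi\colon F\to F_N$ be the projection, let $\iota\colon F_N\to\nu F$ be the isomorphism induced by $\nu$, and let $\bar d$ be induced by $d$ on $F_N$. Then $p-d^2=\iota\kappa\pi$ for a unique endomorphism $\kappa$ of $F_N$. One has $p\kappa=p-\bar d^{\,2}$, so $\kappa$ commutes with $\bar d$. Put
\[
\tilde F=F\oplus F_N[1],\qquad \tilde d=\begin{pmatrix}d&\iota\\ \kappa\pi&-\bar d\end{pmatrix},
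\]
where $[1]$ changes the parity.

\begin{lem}\label{lem:lift}
The permutation lattice $\tilde F$ is a factorization of $p$ with $\tilde F/\tilde F^N=F/\nu F$ and $\tilde F(N)=(F_N/pF_N)[1]$. The factorization $\tilde F^N$ is contractible, and so is $\tilde F_N$ if $\kappa$ is invertible.
\end{lem}

\begin{proof}
The identities $d\iota=\iota\bar d$, $\pi d=\bar d\pi$ and $\pi\iota=p$ give $\tilde d^{\,2}=p$. The two descriptions follow from $F^N=\nu F$. Contractions are given by $\iota^{-1}\colon F^N\to F_N[1]$ and by $\kappa^{-1}\colon F_N[1]\to F_N$, respectively.
\end{proof}

\subsection{Generic factorizations}
Let $G_1$ be a $p$-group with Frattini subgroup $N$ of order $p$ and minimal generating set $x_1,\dots,x_s$, and put $E=G_1/N$. Let $\xi\in\F^s$ have $\F_p$-linearly independent coordinates, and put $\bar u=\sum_i\xi_i(x_i-1)\in\F[E]$. We assume one of the following.
\begin{itemize}
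\item[(1)] $p=2$, and the quadratic form $q$ of $G_1$ satisfies $q(\xi)\neq0$.
\item[(2)] $G_1=\Hei$ and $\xi=(1,\omega)$ with $\varphi(\omega)\neq0$, where $\varphi(t)=((1+t)^p-1-t^p)/p$.
\end{itemize}

\begin{lem}\label{lem:basic}
There is a factorization $T'$ of $p$ by permutation $R[G_1]$-lattices with the following properties.
\begin{itemize}
\item[(a)] $(T')^N$ and $T'_N$ are contractible, and $T'/(T')^N$ is contractible over all proper subgroups of $G_1$.
\item[(b)] Up to shift, $T'(N)$ is the complex $\F[E]\rightleftarrows\F[E]$ with maps $\bar u$ and $y\bar u^{p-1}$ for a unit $y$. In case \textup{(1)} the augmentation of $y$ is $q(\xi)^{-1}$.
\end{itemize}
\end{lem}

\begin{proof}
The local $R$-order $\Lambda=R[G_1]/(\nu)$ satisfies $\Lambda/(z-1)=\F[E]$. Lift $\xi$ to $R^s$, and put $w=\sum_i\xi_ix_i$, $\gamma=\sum_i\xi_i$ and $u=w-\gamma\in\Lambda$. We construct $v\in\Lambda$ with $uv=vu=p$ whose image in $\F[E]$ is $y\bar u^{p-1}$.

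In case (1) one has $z=-1$ in $\Lambda$. Write $q=\sum_{i\leq j}q_{ij}t_it_j$ with $q_{ij}\in\{0,1\}$. Then $x_i^2=1-2q_{ii}$ and $x_ix_j+x_jx_i=2(1-q_{ij})x_ix_j$. Hence $u^2=2r$, where
\[
r=\sum_i\xi_i^2(1-q_{ii})+\sum_{i<j}\xi_i\xi_j\big(1+(1-q_{ij})x_ix_j\big)-\gamma w.
\]
The element $r$ commutes with $u$, and its residue in $\F$ is $q(\xi)$. Take $v=ur^{-1}$.

In case (2), $x_1$ and $x_2$ commute up to a primitive $p$-th root of unity in $\Lambda$, so $w^p=1+\omega^p$ by the quantum binomial formula. Thus $u\cdot\sum_{i=0}^{p-1}w^i\gamma^{p-1-i}=-p\varphi(\omega)$, and the sum reduces to $\bar u^{p-1}$. Let $v$ be the sum divided by $-\varphi(\omega)$.

Let $F=R[G_1]\oplus R[G_1][1]$, with $d$ given by right multiplication with lifts of $u$ and $v$, and put $T'=\tilde F$. Both lifts have augmentation in $pR$. So $p\kappa=p-\bar d^{\,2}$ shows that $\kappa$ has augmentation $1$ modulo $p$ and is invertible. By Lemma~\ref{lem:lift} it remains to contract $F/\nu F$ over a maximal subgroup $H$.

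By the choice of $\xi$ one has $\F[E]=\F[H/N]\otimes\F[\bar u]/(\bar u^p)$. Hence the complex in (b) is exact with $\F[H/N]$-free cocycles, and thus contractible over $H$. As $\Lambda$ is free over $R[H]/(\nu)$, a contraction lifts to an $H$-linear map $h$ on $F/\nu F$. Then $f=dh+hd$ is invertible by Nakayama's lemma and commutes with $d$. So $f^{-1}h$ is a contraction.
\end{proof}

\subsection{The excluded groups}

\begin{thm}\label{thm:periodic}
For each group $G$ in \eqref{eq:list} there is a totally acyclic periodic complex of permutation $R[G]$-lattices which is not contractible.
\end{thm}

\begin{proof}
Suppose first that $R=\Z_{(p)}[t]/(f)$, where $f$ is monic and irreducible modulo $p$, with $\F=\F_{p^2}$ for $p$ odd and $\F=\F_{64}$ for $p=2$. In each case we specify
\begin{itemize}
\item[--] a central subgroup $N$ of order $p$ and a quotient $G_1$ of $G$ as in Lemma~\ref{lem:basic}, such that $N$ maps isomorphically onto the Frattini subgroup of $G_1$ and every subgroup $H$ with $H\cap N=1$ has a proper image in $G_1$;
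\item[--] a factorization $T''$ of $p$ by permutation $R[G/N]$-lattices.
\end{itemize}
Then $T=\Hom_R(T'',T')$ is totally acyclic by Lemmas~\ref{lem:crit} and \ref{lem:basic}(a). To see that $T$ is not contractible we find a normal subgroup $K$ for which $T(K)^G$ is not exact.

\smallskip\noindent
\emph{Case 1: $G=G_1\times G_2$ with $(G_1,G_2)=(\Hei,C_p)$ or $(C_4,C_2\times C_2)$.}
Take $N=\Phi$. A subgroup meeting $N$ trivially is elementary abelian, so its image in $G_1$ is proper. For $C_4$ take $\xi=1$. For $\Hei$ there is $\omega\in\F\setminus\F_p$ with $\varphi(\omega)\neq0$, as $\varphi$ is monic of degree $p-1$. We obtain $T''$ from Lemma~\ref{lem:lift}, applied to $G_2$.

For $G_2=\langle g\rangle$ of odd order $p$ take $F=R[G_2]\oplus R[G_2][1]$, with $d$ given by lifts of the non-units $g-1$ and $p/(g-1)$ of $R[G_2]/(\nu_{G_2})$. For $G_2=C_2\times C_2$ let $N',X,X'$ be the subgroups of order $2$. Take the central subgroup $N'$ and
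\[
F=R[G_2]\oplus\big(R[G_2]\nu_X\oplus R[G_2]\nu_{X'}\big)[1],
\]
with $d$ given by $1\mapsto(\nu_X,\nu_{X'})$ and by the sum of the inclusions. Modulo $\nu_{N'}F$ one has $d^2=2$, since $\nu_X+\nu_{X'}-2\in\nu_{N'}R[G_2]$ and $\nu_X\nu_{X'}=\nu_{N'}\nu_X=\nu_{N'}\nu_{X'}$.

In both cases $T''(G_2)$ is two-dimensional with zero differential, and so is $T'(N)^{G_1}$. Thus for $K=N\times G_2$ the complex $T(K)^G$ is non-zero with zero differential.

\smallskip\noindent
\emph{Case 2: $G=C_4\rtimes C_4$ or $G=\Gamma$.}
Here $\Phi=\langle g^2,h^2\rangle$, where we write $C_4\rtimes C_4=\langle g\rangle\rtimes\langle h\rangle$. The squaring maps are, respectively,
\[
(g^\alpha h^\beta)^2=(g^2)^{\alpha^2+\alpha\beta}(h^2)^{\beta^2},\qquad
(g^\alpha h^\beta t^\gamma)^2=(g^2)^{\alpha^2+\beta\gamma}(h^2)^{\beta^2+\alpha\gamma}.
\]
Take $\xi=(\omega,1)$ with $\omega\in\F_4\setminus\F_2$ in the first case, and $\xi=(\omega,1,\omega^2)$ with $\omega\in\F_8\setminus\F_2$ in the second. Exactly one of the three forms $q_X$ vanishes at $\xi$. Their sum is zero, so $q_X(\xi)=q_N(\xi)\neq0$ for two distinct subgroups $X,N\lessdot\Phi$. Let $T'$ and $T''$ be given by Lemma~\ref{lem:basic} for $G_1=G/X$ and for $G/N$, with the same $\xi$. As $X\leq\Phi$, proper subgroups of $G$ have a proper image in $G_1$.

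Now $T(\Phi)^G$ is the complex of $\F[E]$-homomorphisms between two periodic complexes with maps $(\bar u,y''\bar u)$ and $(\bar u,y'\bar u)$, where $y'$ and $y''$ have the same augmentation. Choose $x\in\F[E]$ such that $\bar ux$ spans the socle. Then $y'\bar ux=y''\bar ux$, so multiplication by $x$ is a chain map. Null-homotopic maps have entries in the ideal $(\bar u)$, and $x\notin(\bar u)$ because $\bar u^2=0$. Hence $T(\Phi)^G$ is not exact.

\smallskip
Finally, restrict scalars to $\Z_{(p)}$, and then extend them to an arbitrary $R$. The first operation commutes with duality, since the algebra $\Z_{(p)}[t]/(f)$ is self-dual, and the second is faithfully flat. Both preserve permutation lattices, total acyclicity, and the non-exactness of $T(K)^G$.
\end{proof}

\section{Lattices, tori and cohomological Mackey functors}
In this section $G$ is an arbitrary finite group. By Shapiro's lemma, $\Ext^1_{R[G]}(M,M')$ vanishes if $M$ is invertible and $M'$ is coflasque, and also if $M$ is flasque and $M'$ is invertible. In particular, \eqref{eq:flasque} splits for invertible $M$.

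\begin{prop}\label{prop:general}
Let $R$ be a discrete valuation domain of characteristic $0$ with maximal ideal $pR$, and let $P$ be a Sylow $p$-subgroup of $G$.
\begin{itemize}
\item[(a)] Let $P$ be admissible and $\ell=\ell(P)$. If a complex $T$ of permutation $R[G]$-lattices is totally acyclic on $[n-\ell,n+\ell]$, then $\ker(d\colon T_n\to T_{n+1})$ is a direct summand of $T_n$.
\item[(b)] If $P$ is not admissible, there is a flasque and coflasque, non-invertible $R[G]$-lattice $M$ with an exact sequence $0\to M\to R[\Omega]\to M\to0$. It can be chosen to be induced from a $p$-subgroup.
\end{itemize}
\end{prop}

\begin{proof}
(a) By Theorem~\ref{thm:split} and Fact~\ref{fact:betti}(a) there is a $P$-linear projection onto the kernel. Average it over $G/P$.

(b) Let $H/K$ be a section of $P$ which occurs in \eqref{eq:list}. Inflate the complex of Theorem~\ref{thm:periodic} to $H$ and induce it to $G$. By the Mackey formula the resulting complex $T$ is totally acyclic and not contractible. Let $R[\Omega]$ be the sum of its even and odd terms, and let $M=\ker d$. Total acyclicity says that $R[\Omega]\to M$ and $R[\Omega]^\ast\to M^\ast$ are surjective on all invariants. So $M$ and $M^\ast$ are coflasque. If $M$ were invertible, the sequence would split and $T$ would be contractible.
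\end{proof}

\subsection{Lattices}\label{ss:lattices}

\begin{proof}[Proof of Theorem A]
Clearly (ii) implies (iii). Suppose first that $R$ is local. The lattice in Proposition~\ref{prop:general}(b) satisfies $\rho(M)=M$, so (iii) implies (i).

Assume (i), and put $m=2\ell$ with $\ell=\ell(P)$. Choose flasque resolutions $0\to M_i\to T_i\to M_{i+1}\to0$ with $M_0=M$, and splice them to a complex $T$. Suppose that $M_0,\dots,M_m$ are coflasque. For $1\leq i\leq 2\ell+1$ the complex $T^H$ is exact at $T_i$, since $H^1(H,M_{i-1})=0$, and $(T^\ast)^H$ is exact at $T_i^\ast$, since $H^1(H,M_{i+2}^\ast)=0$. By Proposition~\ref{prop:general}(a), $M_{\ell+1}$ is invertible. If $M_{i+1}$ is invertible and $M_i$ is coflasque, the resolution of $M_i$ splits. Descending induction shows that $M$ is invertible, which proves (ii).

Now let $R=\Z$. Flasque resolutions localize, and being coflasque is a local property. So is invertibility: choose an exact sequence $0\to M'\to\Z[\Omega]\to M\to0$ with $M'$ coflasque, and note that it splits if it splits at every prime. Thus (i) implies (ii).

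Suppose that (i) fails at $p$. Proposition~\ref{prop:general}(b) gives a $\Z_{(p)}[G]$-lattice induced from a lattice over a $p$-subgroup $H$. Choose a full $\Z[H]$-sublattice of the latter and let $M$ be the induced $\Z[G]$-lattice. At all primes different from $p$ it is projective. So all $\rho^i(M)$ are coflasque, but $M$ is not invertible.
\end{proof}

\subsection{Tori}

\begin{proof}[Proof of Corollary B]
Let $M$ be the character lattice of $S$. We use three known facts (cf. \cite[Prop.~6]{CTS}, \cite[Thm.~3.14]{Sa}, and the summary in \cite[\S2]{Ku}). The lattice $\Pic(X_{\bar k})$ represents $\rho(M)$; the torus $S$ is $\Br$-trivial if, and only if, $\rho(M)$ is coflasque; and $S$ is retract rational if, and only if, $\rho(M)$ is invertible. The first assertion is therefore Theorem~A(ii) for the lattice $\rho(M)$. For the second take for $M$ a lattice violating Theorem~A(iii). Then $\rho(M)$ is not invertible, as otherwise \eqref{eq:flasque} would split.
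\end{proof}

\subsection{The Whitehead property}\label{ss:mackey}
Let $R$ be local, and let $\boh^0(M)=\Hom_G(-,M)$ be the fixed point functor of $M$. The finitely generated projective functors are the $\boh^0(M)$ with $M$ invertible. So a lattice functor $\boX$ has a projective resolution $\boh^0(T)$, where $T$ is a complex of permutation lattices in degrees $\leq0$ which is acyclic in negative degrees. By Yoneda's lemma
\begin{equation}\label{eq:ext}
\ext^i_G\big(\boX,\boh^0(R[G/H])\big)=H^i\big((T^\ast)^H\big).
\end{equation}

\begin{proof}[Proof of Theorem C]
Assume (i), put $m=2\ell+1$, and let $\boX$ satisfy the vanishing condition in (ii). By \eqref{eq:ext}, $T$ is totally acyclic on $[-m,-1]$. Proposition~\ref{prop:general}(a) with $n=-\ell-1$ shows that $\boX$ has projective dimension $j\leq\ell+1\leq m$. If $j>0$, then $\ext^j_G(\boX,\boP)\neq0$ for the last term $\boP$ of a resolution of length $j$. Hence $j=0$, and (ii) holds.

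The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are immediate. If (i) fails, let $M$ be as in Proposition~\ref{prop:general}(b). Splicing its exact sequence with itself gives a totally acyclic complex. So $\boh^0(M)$ is Gorenstein projective, but not projective.
\end{proof}

\begin{proof}[Proof of Theorem D]
Restriction to a Sylow $p$-subgroup is injective on $\ext^n_G$, as the index is a unit in $R$. It preserves $\circledast$-acyclicity by \eqref{eq:ext}. So we may assume that $G$ is a $p$-group and that $T$ is minimal. The length of $\ext^n_G(\boX,\boS)$ is then bounded by a constant multiple of $B_{-n}(T)=B_n(T^\ast)$. By \eqref{eq:ext}, $T^\ast$ is acyclic in all positive degrees. Proposition~\ref{prop:growth}(a), applied to truncations of a shift of $T^\ast$, bounds $B_n(T^\ast)$ by a polynomial in $n$.
\end{proof}

\end{document}
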